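\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{defn}{Definition}[section]

\newcommand{\opt}{\textsl{opt}}
\newcommand{\lp}{\textsl{lp}}
\newcommand{\cost}{\textup{cost}}
\newcommand{\dfc}{\textup{def}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{The Hardness Threshold of the Minimum-Size\\
$k$-Edge Connected Spanning Subgraph Problem in Simple Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the hardness of approximation threshold for the minimum-size
$k$-edge connected spanning subgraph problem ($k$-ECSS) in simple graphs is
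$1+\Theta(1/k^2)$. The optimal value can be estimated within a factor of
$1+72/k^2$ in polynomial time, and finding a solution within this factor is
not NP-hard unless $\mathrm{NP}=\mathrm{coNP}$. A factor of $1+c/k^2$ is
NP-hard for some constant $c>0$. For graphs of edge multiplicity $\mu\le k$,
the threshold is $1+\Theta(\mu/k^2)$.

The best published upper bound for simple graphs is $1+\frac1{2k}+O(1/k^2)$,
due to Gabow and Gallagher.

Our proof glues $k$-edge covers together using the Borsuk--Ulam theorem. It
does not give a polynomial-time algorithm that outputs the subgraph. We show
that such an algorithm would split necklaces with a linear number of cuts.
\end{abstract}

\section{Introduction}\label{s:intro}

A basic task in network design is to find a sparse network that survives a
prescribed number of edge failures. In the $k$-ECSS problem we are given a
$k$-edge connected undirected graph $G=(V,E)$ with nonnegative edge costs, and
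we seek a cheapest spanning subgraph that is $k$-edge connected. We write
$n:=|V|$, and $\opt$ denotes the optimal value. The problem has a
2-approximation algorithm \cite{KV94}. For general costs, it is NP-hard to
approximate within $1+\epsilon$, for one constant $\epsilon>0$ and all
$k\geq2$ \cite{Pr10}.

The \emph{minimum-size} problem, in which every edge has cost one, behaves
differently: its approximation guarantee tends to~1 as $k$ grows. This paper
is about the rate of convergence.

\subsection{Multi-graphs and simple graphs}

For multi-graphs the rate is known. Gabow, Goemans, Tardos and Williamson
\cite{GGTW09} gave a $(1+\frac2k)$-approximation algorithm, and proved that
$1+\frac ck$ is NP-hard for some constant $c>0$. Gabow and Gallagher
\cite{GG12} improved the guarantee to $1+\frac{21}{11k}$.

For simple graphs, Cheriyan and Thurimella \cite{CT00} obtained
$1+\frac2{k+1}$, and Gabow and Gallagher \cite{GG12} obtained
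$1+\frac1{2k}+O(1/k^2)$. To our knowledge, the latter is the best published
bound for large~$k$, even for estimating $\opt$. The hardness result of
\cite{GGTW09} relies on parallel edges. Removing them by gadgets multiplies
$\opt$ by about $k$, and leaves a hardness factor of $1+\Omega(1/k^2)$. Thus
the error term for simple graphs has been located only between the orders
$1/k^2$ and $1/k$.

Better guarantees are known for $k=2$, see \cite{HLL25}. For digraphs,
$1+\frac1k$ is known \cite{LOS12}. We do not address these two cases.

\subsection{Previous literature and possible approaches for simple graphs}

Two lower bounds on $\opt$ have been used. The algorithms of
\cite{GGTW09,GG12} round the LP relaxation that has one constraint per cut.
The algorithm of \cite{CT00} starts from a smallest \emph{$k$-edge cover},
that is, a smallest subgraph of minimum degree at least~$k$. In simple graphs,
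each of these lower bounds can be off by a factor of $1+\Omega(1/k)$, see
Section~\ref{s:appendix}. The cut LP misses parity constraints, and the
$k$-edge cover misses the large cuts.

Our starting point is the scheme that Cheriyan, Cummings, Dippel and Zhu
\cite{CCDZ20} use for the matching augmentation problem (MAP), which is a
special case of 2-ECSS with zero-one costs. They satisfy the degree
constraints exactly by a 2-edge cover, and spread credits over the cover so
that each of its components holds a constant amount. The credits pay for a
gluing step that both adds and deletes edges, and an additive term in the
guarantee absorbs the constant losses of a recursion.

This scheme suggests what to expect for large $k$. In a $k$-edge cover of a
simple graph, a node set with too few outgoing edges has at least $k$ nodes.
So $O(1/k)$ credits per node give a constant credit to each such set. The
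difficulty is that the set may lack $k$ edges. We need to repair it at a
constant net cost.

\subsection{Our results and techniques}

Let $\lp$ be the minimum cost of a vector that satisfies all cut constraints
and is also a convex combination of $k$-edge covers. This number can be
computed in polynomial time. Our main result, Theorem~\ref{thm:main}, states
that
\[
\lp\;\le\;\opt\;\le\;\lp+36\,\mu n/k
\]
for any costs in $[0,1]$, provided that no two nodes are joined by more than
$\mu$ edges. For unit costs, this gives the factor $1+72\mu/k^2$. For simple
graphs, it improves on $1+\frac1{2k}$ for all $k>144$. A matching lower bound
shows that the order $\mu/k^2$ is correct for every $k\geq2$ and every
$\mu\le k$, see Theorem~\ref{thm:threshold}. The case $\mu=k$ recovers the
known order for multi-graphs.

The proof maintains a family of $k$-edge covers whose \emph{average} satisfies
the cut constraints. It halves the size of the family until one cover is left.
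There are two ingredients.
\begin{enumerate}[(i)]
\item \textbf{Cut covering}: A continuous family of fractional covers may
violate exponentially many cuts. We show that it can be treated as if there
were only $d=O(\mu n/k)$ linear constraints. After a perturbation, the most
violated cuts form a laminar family, and this family has at most $d$ members.
This suffices for an application of the Borsuk--Ulam theorem.

\item \textbf{Gluing}: We pair up the covers, and merge each pair by switching
from one cover to the other along their alternating trails. All pairs are
merged at once, with $2d$ switches in total. When $t$ covers remain, the
average cost has just grown by $O(d/t)$. These losses form a geometric series.
\end{enumerate}

Several ideas come from earlier work. Gabow and Gallagher \cite{GG12} showed
that laminar families of small cuts are sparse in simple graphs, and
Lemma~\ref{lem:laminar} is a variant of their bound. Encoding the switches by
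a point of a sphere is the method of \cite{HR65,AW86}. Topological arguments
have been used to round matchings along alternating paths, subject to a fixed
list of linear constraints, in \cite{GZ10,GRSZ14,HST26}. Rounding by repeated
halving with geometrically decreasing losses is familiar from discrepancy
theory \cite{LSV86}. Our lower bound is a routine adaptation of the reductions
in \cite{FJ81,KKL04,GGTW09}. The new contribution is the upper bound.

\medskip\noindent\textbf{Remark}:
We settle the complexity of estimating $\opt$, and the ratio at which
NP-hardness stops. We do not settle whether a subgraph within a factor of
$1+O(1/k^2)$ can be \emph{found} in polynomial time. For simple graphs our
search procedure takes time $n^{O(n/k)}$, which is polynomial only when
$k=\Omega(n)$. Proposition~\ref{propo:necklace} shows that a polynomial bound
for all $k$ would improve on the necklace splitting algorithm of Alon and
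Graur \cite{AG21}.

\section{Preliminaries}\label{s:prelims}

Throughout, $k\ge2$ and $G=(V,E)$ is a $k$-edge connected loop-free
multi-graph with rational costs $\cost:E\to[0,1]$. Any two nodes are joined by
at most $\mu$ edges, where $\mu$ is an integer with $1\le\mu\le k$. The graph
is simple if $\mu=1$. We set
\[
d:=\lfloor 6\mu n/k\rfloor .
\]
Since $\mu(n-1)\ge k$, we have $d\geq6$.

For $S\subseteq V$, let $\delta(S)$ be the set of edges with exactly one end
node in $S$. For $x\in\R^E$ and $F\subseteq E$, let $x(F):=\sum_{e\in F}x_e$
and $\cost(x):=\sum_{e\in E}\cost(e)x_e$. The incidence vector of $F$ is
$\chi^F$. We identify a spanning subgraph with its edge set. A family of sets
is \emph{laminar} if any two members are disjoint or nested. For $x\geq0$, the
function $S\mapsto x(\delta(S))$ is submodular.

\subsection{Cuts, $k$-edge covers and the lower bound}

Fix a node $r$, and let $\cS$ be the family of nonempty subsets of $V-r$. Each
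cut equals $\delta(S)$ for some $S\in\cS$. Define
\begin{align*}
P&:=\{x\in[0,1]^E: x(\delta(S))\ge k\ \ \forall S\in\cS\},\\
D&:=\{x\in[0,1]^E: x(\delta(v))\ge k\ \ \forall v\in V\},\\
Q&:=\textup{conv}\{\chi^F: F\subseteq E\text{ is a $k$-edge cover}\}.
\end{align*}
Both $P$ and $Q$ are contained in $D$. If $x\in P$ and $x\le x'\le\chi^E$,
then $x'\in P$. The support of any vector of $D$ is a $k$-edge cover. Our lower
bound is
\[
\lp:=\min\{\cost(x):x\in P\cap Q\}.
\]

\begin{proposition}\label{propo:lp}
We have $\lp\le\opt$. In polynomial time, one can compute an optimal
$x\in P\cap Q$ and write it as a convex combination of at most $|E|+1$
incidence vectors of $k$-edge covers.
\end{proposition}
\begin{proof}
The incidence vector of a $k$-ECSS lies in $P\cap Q$. Linear functions can be
optimized over $Q$ in polynomial time by matching algorithms
\cite[Chapters~33--34]{Schrijver}. By the equivalence of optimization and
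separation \cite{GLS88}, we can separate over $Q$ and decompose its points.
We can separate over $P$ by a minimum cut computation. So the ellipsoid method
finds~$x$.
\end{proof}

\subsection{Laminar families of small cuts}

The next lemma is the only step of the upper bound that uses the multiplicity.

\begin{lemma}\label{lem:laminar}
Let $y\in D$. Let $\cL\subseteq\cS$ be a laminar family such that $|S|\ge2$
and $y(\delta(S))\le k$ for all $S\in\cL$. Then $|\cL|\le d$.
\end{lemma}
\begin{proof}
Let $q:=k/\mu$. We show that $|\cL|\le 6n/q$. A laminar family of sets of size
at least two has fewer than $n$ members, so we may assume that $q>6$.

If $X\subseteq V$ has $j\geq1$ nodes, then each of them sends $y$-value at
least $k-\mu(j-1)$ out of $X$. Hence
\begin{equation}\label{eq:small}
y(\delta(X))\ \ge\ \mu\, j\,(q-j+1).
\end{equation}
Since $j(q-j+1)-q=(j-1)(q-j)$, every member of $\cL$ has at least $q$ nodes.

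Next, let $S\subset T$ be members of $\cL$ with $|T-S|\ge3$. We have
$\delta(T-S)\subseteq\delta(S)\cup\delta(T)$, so $y(\delta(T-S))\le2\mu q$. By
concavity, $j(q-j+1)\ge3(q-2)>2q$ for $3\le j\le q-2$. So \eqref{eq:small}
gives $|T-S|>q-2\ge q/2$.

View $\cL$ as a rooted forest with $\ell$ leaves. At most $\ell$ members have
two or more children. Hence $\cL$ can be partitioned into at most $2\ell$
chains $S_1\subset\dots\subset S_h$ in which $S_{i-1}$ is the only child of
$S_i$ for each $i\geq2$. From such a chain take the $\lfloor(h-1)/3\rfloor$
sets $S_4-S_1,\ S_7-S_4,\dots$, and let $p$ be the total number of sets taken.
Each has at least $q/2$ nodes. They are disjoint from each other and from the
leaves, so $q(\ell+p/2)\le n$. Since $h\le3+3\lfloor(h-1)/3\rfloor$, we get
$|\cL|\le6\ell+3p\le6n/q$.
\end{proof}

\subsection{The Borsuk--Ulam theorem}

Let $\Sph^{m}$ be the unit sphere in $\R^{m+1}$. We use the following form of
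the theorem, see \cite{Mat03}.

\begin{theorem}\label{thm:BU}
If $f:\Sph^m\to\R^m$ is continuous and $f(-s)=-f(s)$ for all $s$, then
$f(s)=0$ for some $s\in\Sph^m$.
\end{theorem}

\section{Outline of the rounding procedure}\label{s:outline}

\begin{defn}
A \emph{family of size $t$} is a list $\cF=(F_1,\dots,F_t)$ of $k$-edge covers
of $G$, with repetitions allowed. Its \emph{average} is
$x^{\cF}:=\frac1t\sum_i\chi^{F_i}$, and its \emph{cost} is $\cost(x^{\cF})$.
The family is \emph{feasible} if $x^{\cF}\in P$.
\end{defn}

A feasible family of size one is a $k$-ECSS.

\medskip\noindent
\fbox{\begin{minipage}{0.95\textwidth}
\textbf{Rounding procedure (outline)}:
\begin{itemize}[nosep]
\item[(0)] compute a feasible family $\cF$ whose size is a power of two and
whose cost is close to $\lp$ (Section~\ref{s:pre-proc});
\item[(1)] \textbf{while} $\cF$ has size $2t\ge2$, apply the gluing step
(Section~\ref{s:gluing}) to replace $\cF$ by a feasible family of size $t$;
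\item[(2)] output the only member of $\cF$.
\end{itemize}
\end{minipage}}
\medskip

Our two theorems follow. They are proved at the ends of
Sections~\ref{s:gluing} and~\ref{s:hardness}, respectively.

\begin{theorem}\label{thm:main}
We have $\lp\le\opt\le\lp+6d\le\lp+36\mu n/k$. Moreover, a $k$-ECSS of cost at
most $\lp+6d+1$ can be found in time $|E|^{O(d)}$ times a polynomial in the
input size.
\end{theorem}

\begin{theorem}\label{thm:threshold}
There is a constant $c>0$ such that the following holds for all $k\ge2$ and
$1\le\mu\le k$. Consider the minimum-size $k$-ECSS problem on graphs of
multiplicity at most $\mu$.
\begin{enumerate}[(a),nosep]
\item The optimal value can be estimated within a factor of $1+72\mu/k^2$ in
polynomial time, even if $k$ and $\mu$ are part of the input.
\item Finding a solution within a factor of $1+72\mu/k^2$ is not NP-hard under
polynomial-time Turing reductions, unless $\mathrm{NP}=\mathrm{coNP}$.
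\item It is NP-hard to estimate the optimal value within a factor of
$1+c\mu/k^2$, and hence to find a solution within this factor.
\end{enumerate}
\end{theorem}

We organize the analysis by credits. Each node contributes $6d/n\le36\mu/k$
credits to a common pool, and each increase in the cost of the family is paid
from the pool. By Lemma~\ref{lem:laminar}, the pool has six credits for each
set in any laminar family of violated cuts.

\medskip\noindent
\fbox{\begin{minipage}{0.95\textwidth}
\textbf{Invariants}: if the current family has size $t$, then it is feasible
and the pool has at least $6d\,(1-\frac1t)$ credits.
\end{minipage}}
\medskip

\noindent\textbf{Remark}:
Theorem~\ref{thm:main} applies to zero-one costs as well. Suppose that each
node is incident to at most $k-1$ edges of cost zero; for $k=2$ this is MAP.
Then $\lp\ge n/2$, so $\opt\le(1+72\mu/k)\,\lp$.

\section{Pre-processing}\label{s:pre-proc}

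This step turns the LP solution into a family of covers of equal weight.

\begin{lemma}\label{lem:start}
For every positive integer $t$, there is a feasible family of size $t$ and
cost at most $\lp+|E|(|E|+1)/t$. It can be found in time polynomial in $t$ and
the input size.
\end{lemma}
\begin{proof}
Let $x=\sum_j\lambda_j\chi^{C_j}$ be given by Proposition~\ref{propo:lp}. Take
$\lfloor t\lambda_j\rfloor$ copies of each cover $C_j$. Complete the list to
size $t$ with copies of the $k$-edge cover $E$; at most $|E|+1$ are needed.
The average of this family arises from $x$ by moving weight from the sets
$C_j$ to their superset $E$. So it is at least $x$ in each coordinate, and it
lies in $P$. The weight moved is at most $(|E|+1)/t$, and $\cost(E)\le|E|$.
\end{proof}

\section{Cut covering}\label{s:cutcover}

In the gluing step, each point $s$ of a sphere will specify a way of merging
the covers, and $-s$ will specify the complementary way. This section shows
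that some $s$ covers all the cuts in both ways.

\begin{proposition}\label{propo:cutcover}
Let $x\in P$, and let $y:\Sph^{2d}\to D$ be a continuous map such that
$y(s)+y(-s)\ge2x$ for all $s$. Then there is a point $s$ such that both $y(s)$
and $y(-s)$ lie in $P$.
\end{proposition}
\begin{proof}
Suppose that there is no such point. For $S\in\cS$, let
$\dfc_S(s):=k-y(s)(\delta(S))$ be the deficiency of $S$. By compactness,
\[
\eta:=\min_{s}\ \max_{S\in\cS}\ \max\{\dfc_S(s),\dfc_S(-s)\}\ >\ 0 .
\]

We perturb the deficiencies by the cut function $g(S):=|S|(n-|S|)$ of the
complete graph. It satisfies $0\le g(S)\le n^2$ and
\begin{equation}\label{eq:strict}
g(S)+g(T)-g(S\cap T)-g(S\cup T)=2\,|S-T|\,|T-S| .
\end{equation}
Let $\epsilon:=\eta/(n^2+1)$, and define the continuous functions
\begin{align*}
a_S(s)&:=\dfc_S(s)-\epsilon\, g(S),\\
M(s)&:=\max_{S\in\cS}\ \max\{a_S(s),a_S(-s)\},\\
w_S(s)&:=\max\{0,\ a_S(s)-M(s)+\epsilon\}.
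\end{align*}
Observe that $M(s)=M(-s)\ge\eta-\epsilon n^2=\epsilon$. Let
$\cL(s):=\{S\in\cS:w_S(s)>0\}$. Each $S\in\cL(s)$ satisfies
\begin{equation}\label{eq:violated}
\dfc_S(s)\ \ge\ a_S(s)\ >\ M(s)-\epsilon\ \ge\ 0 .
\end{equation}

\begin{claim}\label{cl:disjoint}
The families $\cL(s)$ and $\cL(-s)$ are disjoint, and they are not both empty.
\end{claim}

We have $\dfc_S(s)+\dfc_S(-s)\le2k-2x(\delta(S))\le0$, so
\eqref{eq:violated} cannot hold at both $s$ and $-s$. A set that attains the
maximum in the definition of $M(s)$ belongs to one of the two families. This
proves the claim.

\begin{claim}\label{cl:few}
For every $s$, the family $\cL(s)$ is laminar and $|\cL(s)|\le d$.
\end{claim}

Suppose that $S,T\in\cL(s)$ and that $S\cap T$, $S-T$ and $T-S$ are all
nonempty. Then $S\cap T$ and $S\cup T$ belong to $\cS$. Submodularity of the
cut function of $y(s)$, together with \eqref{eq:strict}, gives
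\[
a_{S\cap T}(s)+a_{S\cup T}(s)\ \ge\ a_S(s)+a_T(s)+2\epsilon\ >\ 2M(s).
\]
This contradicts the definition of $M(s)$. Hence $\cL(s)$ is laminar. By
\eqref{eq:violated}, each member $S$ has $y(s)(\delta(S))<k$. Since
$y(s)\in D$, no member is a singleton. The claim now follows from
Lemma~\ref{lem:laminar}.

\smallskip
Choose distinct real numbers $\alpha_S$ for $S\in\cS$, and let
$u_S:=(1,\alpha_S,\dots,\alpha_S^{2d-1})\in\R^{2d}$. Any $2d$ or fewer of these
vectors are linearly independent. Define
\[
f(s):=\sum_{S\in\cS}\big(w_S(s)-w_S(-s)\big)\,u_S .
\]
This map is continuous, and $f(-s)=-f(s)$. By Claims~\ref{cl:disjoint}
and~\ref{cl:few}, the sum has at least one and at most $2d$ nonzero
coefficients. So $f$ has no zero, which contradicts Theorem~\ref{thm:BU}.
\end{proof}

\section{The gluing step}\label{s:gluing}

The outcome of one gluing step is as follows. Note that the loss is inversely
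proportional to the size of the family.

\begin{proposition}\label{propo:gluing}
Let $\cF$ be a feasible family of size $2t$. Then there is a feasible family
$\cF'$ of size $t$ with $\cost(x^{\cF'})\le\cost(x^{\cF})+3d/t$. It can be
found in time $(t|E|)^{O(d)}$ times a polynomial in the input size.
\end{proposition}

Write $\cF=(A_1,B_1,\dots,A_t,B_t)$. We may assume that $A_i\ne B_i$ for some
$i$, since otherwise we can take $\cF'=(A_1,\dots,A_t)$.

\subsection{Joints and colourings}

Fix an index $i$ and a node $v$. Form as many disjoint pairs as possible, each
consisting of an edge of $(A_i-B_i)\cap\delta(v)$ and an edge of
$(B_i-A_i)\cap\delta(v)$. Each pair is a \emph{joint} at $v$. Each unpaired
edge of $(A_i\triangle B_i)\cap\delta(v)$ is a joint at $v$ by itself. Joints
for different $i$ or different $v$ are regarded as distinct.

Each edge of $A_i\triangle B_i$ lies in exactly two joints of index $i$, one at
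each end node. Consider the multi-graph whose nodes are these joints and whose
edges are the edges of $A_i\triangle B_i$. It has maximum degree at most two,
so its components are paths and cycles. We call them \emph{strands}.

List the joints of all $t$ indices in one sequence, strand by strand, in their
order along each strand. Let $N$ be the number of joints, and assign the
interval $(j-1,j)$ to the $j$-th joint. The two joints of an edge are
consecutive in the sequence, except for one \emph{closing edge} in each cycle.
The closing edge joins the first and last joints of its cycle.

A point $s=(s_0,\dots,s_{2d})\in\Sph^{2d}$ defines a colouring of $[0,N]$.
Divide $[0,N]$ from left to right into intervals of lengths
$Ns_0^2,\dots,Ns_{2d}^2$, using $2d$ \emph{break points}. Colour the $j$-th
interval amber if $s_j>0$, and blue if $s_j<0$. For a joint $J$, let
$\sigma_J(s)\in[0,1]$ be the length of the amber part of its interval. The
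function $\sigma_J$ is continuous, because an interval changes colour only
when its length is zero. Also, $\sigma_J(-s)=1-\sigma_J(s)$.

Define $y_i(s)\in[0,1]^E$ by
\[
y_i(s)_e:=
\begin{cases}
1 & \text{if } e\in A_i\cap B_i,\\
\max\{\sigma_J(s),\,\sigma_{J'}(s)\} & \text{if } e\in A_i-B_i,\\
\max\{1-\sigma_J(s),\,1-\sigma_{J'}(s)\} & \text{if } e\in B_i-A_i,\\
0 & \text{otherwise,}
\end{cases}
\]
where $J$ and $J'$ are the two joints of index $i$ that contain $e$. Let
$F_i(s)$ be the support of $y_i(s)$. Informally, $F_i(s)$ follows $A_i$ on the
amber parts and $B_i$ on the blue parts.

\begin{lemma}\label{lem:degrees}
For all $i$ and $s$, we have $y_i(s)\in D$ and
$y_i(s)+y_i(-s)\ge\chi^{A_i}+\chi^{B_i}$.
\end{lemma}
\begin{proof}
The two edges of a two-edge joint $J$ have total value at least
$\sigma_J(s)+(1-\sigma_J(s))=1$. The joints at $v$ are disjoint. Hence
\begin{align*}
y_i(s)(\delta(v))&\ \ge\ |A_i\cap B_i\cap\delta(v)|
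 +\min\{|(A_i-B_i)\cap\delta(v)|,\ |(B_i-A_i)\cap\delta(v)|\}\\
&\ =\ \min\{|A_i\cap\delta(v)|,\ |B_i\cap\delta(v)|\}\ \ge\ k .
\end{align*}
The second statement follows from $\sigma_J(s)+\sigma_J(-s)=1$.
\end{proof}

\begin{lemma}\label{lem:cost}
For every $s$, we have
\[
\sum_{i=1}^t\big(\cost(F_i(s))+\cost(F_i(-s))\big)
\ \le\ \sum_{i=1}^t\big(\cost(A_i)+\cost(B_i)\big)+6d .
\]
\end{lemma}
\begin{proof}
An edge of $A_i\cap B_i$ lies in both of $F_i(s),F_i(-s)$, and an edge outside
$A_i\cup B_i$ lies in neither. Let $e\in A_i\triangle B_i$ have joints $J,J'$.
If $\sigma_J(s)=\sigma_{J'}(s)\in\{0,1\}$, then $e$ lies in exactly one of the
two sets. Otherwise, call the pair $(i,e)$ \emph{mixed}. Costs are at most
one, so it suffices to show that there are at most $6d$ mixed pairs.

Let $(i,e)$ be mixed. Then both colours occur in the intervals of $J$ and
$J'$. If $e$ is not a closing edge, then $J,J'$ have positions $j,j+1$ for
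some $j$, and there is a break point in $(j-1,j+1)$. Distinct pairs of this
kind have distinct values of $j$, and a break point lies in at most two such
intervals. If $e$ is a closing edge, then there is a break point in the
interior of the part of $[0,N]$ occupied by its cycle. These interiors are
disjoint. So each of the $2d$ break points accounts for at most three mixed
pairs.
\end{proof}

\subsection{Analysis of the gluing step}

\begin{proof}[Proof of Proposition~\ref{propo:gluing}]
Let $y(s):=\frac1t\sum_iy_i(s)$. This map is continuous. By
Lemma~\ref{lem:degrees}, $y(s)\in D$ and $y(s)+y(-s)\ge2x^{\cF}$. By
Proposition~\ref{propo:cutcover}, there is a point $s$ with $y(s),y(-s)\in P$.

Each set $F_i(s)$ is a $k$-edge cover, and $\chi^{F_i(s)}\ge y_i(s)$. So
$(F_1(s),\dots,F_t(s))$ is a feasible family, and the same holds for $-s$. Let
$\cF'$ be the cheaper of these two families. By Lemma~\ref{lem:cost},
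\[
\cost(x^{\cF'})\ \le\ \frac1{2t}\Big(\sum_{i=1}^t
\big(\cost(A_i)+\cost(B_i)\big)+6d\Big)\ =\ \cost(x^{\cF})+\frac{3d}t .
\]

The sets $F_i(s)$ depend only on the first colour and on the rough positions
of the at most $2d$ colour changes. Each change is either at an integer or
inside one of the $N$ unit intervals. Since $N\le2t|E|$, there are
$(t|E|)^{O(d)}$ candidate families. We test each one by a minimum cut
computation, and keep the cheapest feasible one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t_0$ be a power of two. Start with the family of size $t_0$ from
Lemma~\ref{lem:start} and a pool of $6d$ credits. The gluing step from size
$2t$ to size $t$ uses at most
\[
\frac{3d}t=6d\Big(1-\frac1{2t}\Big)-6d\Big(1-\frac1t\Big)
\]
credits, so the invariants are preserved. The procedure ends with a $k$-ECSS
of cost at most $\lp+6d+|E|(|E|+1)/t_0$. Letting $t_0$ tend to infinity gives
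$\opt\le\lp+6d$. For the algorithm, let $t_0$ be the least power of two that is
at least $|E|(|E|+1)$.
\end{proof}

\section{Hardness of approximation}\label{s:hardness}

In this section and the next, all edges have cost one. We use the following
result of Petrank \cite{Pet94}. An instance of three-dimensional matching
consists of disjoint sets $W,X,Y$ of size $p$ and a set of triples in
$W\times X\times Y$. A matching is a set of disjoint triples.

\begin{theorem}\label{thm:3dm}
There are constants $b$ and $\gamma>0$ such that the following is NP-hard.
Given an instance in which every element lies in at least one and at most $b$
triples, decide whether there is a matching of size $p$ or every matching has
size at most $(1-\gamma)p$.
\end{theorem}

\subsection{Pods and connectors}

Let $\kappa:=\lceil k/\mu\rceil$. A \emph{pod} consists of a \emph{core} of
$\kappa$ nodes and $2\kappa$ \emph{rim nodes}. Each rim node has degree $k$,
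and it is joined to each core node by $\lfloor k/\kappa\rfloor$ or
$\lceil k/\kappa\rceil$ edges. Note that $\lceil k/\kappa\rceil\le\mu$.

A \emph{connector of value $a$} between two pods, where $0\le a\le k/2$, is a
new node with $a$ edges to the first core and $k-a$ edges to the second. These
edges are spread over the cores with multiplicity at most $\mu$. An edge is
\emph{forced} if it is incident to a node of degree $k$; every $k$-ECSS
contains all forced edges.

\begin{lemma}\label{lem:pods}
\begin{enumerate}[(a),nosep]
\item A cut that splits the core of a pod contains at least $k$ edges of that
pod.
\item A cut that splits no core contains at least $a$ edges of each connector
of value $a$ whose two cores it separates. For any bipartition of the cores,
the rim nodes and connectors can be placed so that each such connector
contributes exactly $a$ edges, and the other rim nodes and connectors
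contribute none.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), each rim node is separated from some core node, and
$2\kappa\lfloor k/\kappa\rfloor\ge k$ because $\kappa\le k$. For (b), a
connector between separated cores contributes $a$ or $k-a\geq a$ edges. Place
each rim node with its core, and each connector with its second core.
\end{proof}

\subsection{The reduction}

Take an instance as in Theorem~\ref{thm:3dm}, with $m\le bp$ triples.
Following \cite{FJ81}, build a tree whose root has the elements of
$W\cup X\cup Y$ as its children. For each triple $\tau=(w,x,y)$, give $w$ two
children $a_\tau,b_\tau$, and create three \emph{links} $a_\tau b_\tau$,
$a_\tau x$, $b_\tau y$. A set of links \emph{covers} the tree if each tree
edge lies on the tree path between the ends of one of these links.

\begin{lemma}\label{lem:tap}
If there is a matching of size $p$, then $m+p$ links cover the tree. If
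$m+p+j$ links cover the tree, then there is a matching of size at least
$p-2j$.
\end{lemma}
\begin{proof}
For the first statement, take $a_\tau x$ and $b_\tau y$ for each triple of the
matching, and $a_\tau b_\tau$ for each other triple.

Now let $F$ be a cover with $m+p+j$ links. The tree has $2m+2p$ leaves. Each
leaf is incident to $F$, and each link joins two leaves. So the sum of
$\deg_F(v)-1$ over the leaves $v$ is $2j$.

For each $w\in W$, the edge from $w$ to the root is covered. So we can select
a triple $\tau=(w,x,y)$ such that $F$ contains $a_\tau x$ or $b_\tau y$.
Discard $\tau$ if $a_\tau$ or $b_\tau$ has degree at least two in $F$. For
each remaining triple, $a_\tau b_\tau\notin F$, and hence both $a_\tau x$ and
$b_\tau y$ are in $F$. Next, for each $v\in X\cup Y$ in turn, discard all but
one of the remaining triples that contain $v$. This discards at most
$\deg_F(v)-1$ triples. In total at most $2j$ triples are discarded, and the
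rest form a matching.
\end{proof}

Construct $G$ as follows. Replace each tree node by a pod. Replace each tree
edge by two connectors of values $\lfloor k/2\rfloor$ and
$\lceil k/2\rceil-1$; these values sum to $k-1$. Replace each link by one edge
between the two cores. The multiplicity is at most $\mu$. Let $\Gamma$ be the
set of edges incident to rim nodes and connectors. These edges are forced.

\begin{lemma}\label{lem:equiv}
For a set $F$ of links, $\Gamma\cup F$ is $k$-edge connected if and only if
$F$ covers the tree.
\end{lemma}
\begin{proof}
A cut that splits a core has at least $k$ edges of $\Gamma$. So does a cut
with all cores on one side, since it separates a rim node or a connector from
all its neighbours. Any other cut induces a cut of the tree. If that cut has
two or more tree edges, then we get at least $2(k-1)\ge k$ edges of $\Gamma$.
If it has one tree edge, then we get at least $k-1$, and exactly $k-1$ for a
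suitable placement by Lemma~\ref{lem:pods}(b). Thus $\Gamma\cup F$ is $k$-edge
connected exactly when each tree edge is covered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
With unit costs, $\lp\ge kn/2$. So Theorem~\ref{thm:main} gives
\[
\opt\ \le\ \lp+6d\ \le\ (1+72\mu/k^2)\,\lp\ \le\ (1+72\mu/k^2)\,\opt ,
\]
and (a) follows from Proposition~\ref{propo:lp}.

For (b), we use the standard argument for total search problems \cite{MP91}.
A $k$-ECSS of size at most $\lp+6d$ always exists, it can be recognized in
polynomial time, and it is a valid approximate solution. Suppose that
satisfiability reduces to the approximation problem. A nondeterministic
machine can simulate the reduction by guessing and checking such a subgraph
for each new query. It thereby certifies unsatisfiability, so
$\mathrm{NP}=\mathrm{coNP}$.

For (c), the tree has $\nu=1+3p+2m=O(p)$ nodes. Since $\kappa\le2k/\mu$, we
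have $|\Gamma|\le(2\kappa+2)k\nu\le8k^2\nu/\mu$. By Lemmas~\ref{lem:tap}
and~\ref{lem:equiv}, $\opt\le|\Gamma|+m+p$ in the first case of
Theorem~\ref{thm:3dm}, and $\opt\ge|\Gamma|+m+p+\gamma p/2$ in the second. We
have $|\Gamma|+m+p=O(pk^2/\mu)$, where the constant depends only on $b$. So
the ratio of the two bounds exceeds $1+c\mu/k^2$ for an absolute constant
$c>0$.
\end{proof}

\section{Appendix: Examples for the lower bounds and for necklace splitting}
\label{s:appendix}

Here $\mu=1$ and $k\ge6$. We first show that neither $P$ nor $Q$ suffices on
its own. We then relate the search problem to necklace splitting.

The first example consists of two pods, joined by $k$ edges between their
cores. The two pods form a $k$-edge cover of size $4k^2$, whereas
$\opt=4k^2+k$.

The other examples need one more gadget. To attach $u\le k/2$
\emph{terminals} to a pod, add $k-1$ \emph{relay nodes}, each adjacent to all
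$u$ terminals and to $k-u$ core nodes. The edges at relay nodes are forced,
and each terminal has $k-1$ of them.

\begin{lemma}\label{lem:terminals}
Consider a cut that does not split the core. Let $Z\ne\emptyset$ be the set of
terminals and relay nodes of this pod that are separated from the core. The
cut has at least $k$ edges at these relay nodes, unless $Z$ is a single
terminal, in which case it has $k-1$.
\end{lemma}
\begin{proof}
Suppose that $Z$ has $j$ terminals. If it has two or more relay nodes, then we
get at least $2(k-u)\ge k$ edges. If it has one, then we get
$(k-u)+(u-j)+j(k-2)\ge k$. If it has none, then we get $j(k-1)$.
\end{proof}

The second example is one pod with $u=3\lfloor k/6\rfloor$ terminals, which
are joined in $u/3$ disjoint triangles. The only cuts with fewer than $k$
forced edges are the single terminals. So an optimal solution uses two edges
of each triangle, whereas $P$ allows the value $\frac12$ on all three. There
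are at most $3k^2$ forced edges. Hence the cut LP has integrality ratio
$1+\Omega(1/k)$.

Finally, consider a necklace (a sequence of beads) with $\ell$ colours and
$2h$ beads of each colour. A \emph{fair split} cuts the necklace into
intervals and assigns them to two thieves, so that each thief gets $h$ beads
of each colour. There is always a fair split with at most $\ell$ cuts
\cite{GW85,AW86}. The best polynomial-time algorithm that we know of uses
$O(\ell\log h)$ cuts \cite{AG21}.

\begin{proposition}\label{propo:necklace}
Suppose that the minimum-size $k$-ECSS problem in simple graphs, with $k$ part
of the input, has a polynomial-time $(1+C/k^2)$-approximation algorithm for a
constant $C$. Then a fair split with $O(\ell)$ cuts can be found in polynomial
time.
\end{proposition}
\begin{proof}
Let $k:=8h$. For each colour $i$, take three pods $\Pi_i^0,\Pi_i^1,\Pi_i^2$,
each with $4h$ terminals. For $i<\ell$, join $\Pi_i^0$ to $\Pi_{i+1}^0$ by two
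connectors of value $4h$. Join $\Pi_i^0$ to each of $\Pi_i^1,\Pi_i^2$ by two
connectors of value $3h$. The pods thus form a tree. The set $\Gamma$ of all
edges so far is forced, and $|\Gamma|=O(\ell k^2)$.

Add a cycle through all $12h\ell$ terminals. It follows the necklace, and a
bead of colour $i$ contributes six terminals, taken in order from
$\Pi_i^0,\Pi_i^1,\Pi_i^1,\Pi_i^0,\Pi_i^2,\Pi_i^2$. The edges from these
terminals to their successors are the edges of \emph{types} $1,\dots,6$ of the
bead. Types 1 and 3 leave $\Pi_i^1$, and types 4 and 6 leave $\Pi_i^2$.

By Lemmas~\ref{lem:pods} and~\ref{lem:terminals}, a cut with fewer than $k$
edges of $\Gamma$ is of one of two kinds. Either it isolates a terminal and
has $k-1$ such edges, or it separates one pod $\Pi_i^1$ or $\Pi_i^2$, together
with its terminals, from all other pods and terminals. In the second case it
has at least $k-2h$ such edges, and equality can occur. So, for a set $F$ of
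cycle edges, $\Gamma\cup F$ is $k$-edge connected if and only if
\begin{enumerate}[(i),nosep]
\item every terminal is incident to $F$, and
\item for each colour, $F$ has at least $2h$ edges of types 1,\,3 and at least
$2h$ edges of types 4,\,6 on the beads of that colour.
\end{enumerate}

Take a fair split with at most $\ell$ cuts. Use the odd types on the beads of
the first thief, and the even types on the beads of the second. Then (ii)
holds, and at most $\ell$ more edges give (i). Hence
$\opt\le|\Gamma|+6h\ell+\ell=O(\ell k^2)$, and the algorithm returns a set $F$
with $|F|\le6h\ell+j$, where $j=O(\ell)$.

By (i), at most $2j$ terminals have degree two in $F$. Call a bead \emph{pure}
if its six terminals have degree one; at most $2j$ beads are impure. On a pure
bead, $F$ has exactly the odd types or exactly the even types, and consecutive
pure beads have the same parity. Suppose that a colour has $z$ impure beads.
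By (ii), it has at least $h-z$ pure beads of each parity, and therefore at
most $h$ of each parity. Give the odd beads to the first thief and the even
beads to the second, and distribute the impure beads so that the split is
fair. Cuts are needed only next to impure beads, so there are at most $4j$ of
them.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AG21} N.~Alon and A.~Graur. Efficient splitting of necklaces. In
\emph{ICALP}, 2021. arXiv:2006.16613.

\bibitem{AW86} N.~Alon and D.~B. West. The Borsuk--Ulam theorem and bisection
of necklaces. \emph{Proc. Amer. Math. Soc.}, 98:623--628, 1986.

\bibitem{CCDZ20} J.~Cheriyan, R.~Cummings, J.~Dippel, and J.~Zhu. An improved
approximation algorithm for the matching augmentation problem.
arXiv:2007.11559, 2020.

\bibitem{CT00} J.~Cheriyan and R.~Thurimella. Approximating minimum-size
$k$-connected spanning subgraphs via matching. \emph{SIAM J. Comput.},
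30:528--560, 2000.

\bibitem{FJ81} G.~N. Frederickson and J.~J\'aJ\'a. Approximation algorithms
for several graph augmentation problems. \emph{SIAM J. Comput.}, 10:270--283,
1981.

\bibitem{GG12} H.~N. Gabow and S.~R. Gallagher. Iterated rounding algorithms
for the smallest $k$-edge connected spanning subgraph. \emph{SIAM J. Comput.},
41:61--103, 2012.

\bibitem{GGTW09} H.~N. Gabow, M.~X. Goemans, \'E.~Tardos, and D.~P.
Williamson. Approximating the smallest $k$-edge connected spanning subgraph by
LP-rounding. \emph{Networks}, 53:345--357, 2009.

\bibitem{GW85} C.~H. Goldberg and D.~B. West. Bisection of circle colorings.
\emph{SIAM J. Algebraic Discrete Methods}, 6:93--106, 1985.

\bibitem{GRSZ14} F.~Grandoni, R.~Ravi, M.~Singh, and R.~Zenklusen. New
approaches to multi-objective optimization. \emph{Math. Program.},
146:525--554, 2014.

\bibitem{GZ10} F.~Grandoni and R.~Zenklusen. Optimization with more than one
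budget. arXiv:1002.2147, 2010.

\bibitem{GLS88} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric
Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{HR65} C.~R. Hobby and J.~R. Rice. A moment problem in $L_1$
approximation. \emph{Proc. Amer. Math. Soc.}, 16:665--670, 1965.

\bibitem{HST26} E.~Hogan, A.~Scott, and D.~Tsarev. Colour-balanced subgraphs.
arXiv:2604.09449, 2026.

\bibitem{HLL25} F.~Hommelsheim, A.~Lindermayr, and Z.~Liu. A
better-than-$5/4$-approximation for two-edge connectivity. arXiv:2509.19655,
2025.

\bibitem{KV94} S.~Khuller and U.~Vishkin. Biconnectivity approximations and
graph carvings. \emph{J. ACM}, 41:214--235, 1994.

\bibitem{KKL04} G.~Kortsarz, R.~Krauthgamer, and J.~R. Lee. Hardness of
approximation for vertex-connectivity network design problems. \emph{SIAM J.
Comput.}, 33:704--720, 2004.

\bibitem{LOS12} B.~Laekhanukit, S.~Oveis Gharan, and M.~Singh. A rounding by
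sampling approach to the minimum size $k$-arc connected subgraph problem. In
\emph{ICALP}, 2012. arXiv:1205.1262.

\bibitem{LSV86} L.~Lov\'asz, J.~Spencer, and K.~Vesztergombi. Discrepancy of
set-systems and matrices. \emph{European J. Combin.}, 7:151--160, 1986.

\bibitem{Mat03} J.~Matou\v{s}ek. \emph{Using the Borsuk--Ulam Theorem}.
Springer, 2003.

\bibitem{MP91} N.~Megiddo and C.~H. Papadimitriou. On total functions,
existence theorems and computational complexity. \emph{Theoret. Comput. Sci.},
81:317--324, 1991.

\bibitem{Pet94} E.~Petrank. The hardness of approximation: gap location.
\emph{Comput. Complexity}, 4:133--157, 1994.

\bibitem{Pr10} D.~Pritchard. $k$-edge-connectivity: approximation and LP
relaxation. In \emph{WAOA}, 2010. arXiv:1004.1917.

\bibitem{Schrijver} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra
and Efficiency}. Springer, 2003.

\end{thebibliography}

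\end{document}
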